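\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Local Ergodicity and High-Frequency Central Limit Theorems\\ for General Subordinated Spherical Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $T$ be an isotropic Gaussian field on the sphere whose power spectrum is positive and decreasing up to a constant factor, and let $F$ be any square-integrable function. We prove that the frequency components of $F(T)$ are asymptotically Gaussian if and only if their power can be consistently estimated from every cap that is large compared with the wavelength. We also prove that convergence of the kurtosis to $3$ implies the central limit theorem, with no restriction on the Hermite expansion of $F$. The implication from Gaussianity to ergodicity holds for every isotropic field with finite variance. On the other hand, consistency of the full-sky empirical spectrum does not imply Gaussianity: a single explicit bounded continuous $F$ gives a counterexample for every smooth $T$ with positive spectrum. The equivalence proposed by Marinucci and Peccati therefore fails for general subordination, and becomes true once ergodicity is localized. The proofs combine Clebsch-Gordan estimates, singular integrals and martingales.
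\end{abstract}

\section{Introduction}

We investigate when a nonlinear function of a Gaussian field on the unit sphere $\Sp$ has asymptotically Gaussian spherical harmonic components. The results are described first. Their origin in cosmology and their relation to earlier work are discussed in Section \ref{ss:back}.

\subsection{Setting and summary of the results}

Let $dx$ be the uniform \emph{probability} measure on $\Sp$, and let the spherical harmonics $Y_{lm}$ be orthonormal for $dx$. A real, centered field $\widetilde T$ with finite variance is \textsl{isotropic} if its law is invariant under $SO(3)$. We write
\[
\widetilde T=\sum_{l}\widetilde T_l,\qquad \widetilde T_l=\sum_{|m|\le l}a_{lm}Y_{lm},\qquad \widetilde C_l=\E|a_{lm}|^2,\qquad f_l=\frac{\widetilde T_l}{\sqrt{(2l+1)\widetilde C_l}},
\]
so that $\E f_l(x)^2=1$. Limits in $l$ may be taken along any infinite set of multipoles on which $\widetilde C_l>0$. The ratio of the empirical spectrum $(2l+1)^{-1}\sum_m|a_{lm}|^2$ to $\widetilde C_l$ equals $\int f_l^2\,dx$. Denote by $B(x,r)$ a spherical cap and by $\av_B$ the average over a set $B$. We compare three properties, none of which depends on the point $x$.

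\begin{description}
\item[(G)] \textsl{Gaussianity}: $f_l(x)$ converges in law to $\mathcal N(0,1)$.
\item[(E)] \textsl{Ergodicity}: $\int f_l^2\,dx\to1$ in probability.
\item[(LE)] \textsl{Local ergodicity}: $\av_{B(x,r_l)}f_l^2\to1$ in probability whenever $r_l\le\pi$ and $lr_l\to\infty$.
\end{description}
Property (E) is the case $r_l=\pi$ of (LE). The field is \textsl{subordinated} if $\widetilde T=F(T)$, where $T$ is a centered isotropic Gaussian field with unit variance and spectrum $\{C_l\}$, and $F\ne0$ is centered and square-integrable for the standard Gaussian measure. We call the spectrum \textsl{almost decreasing} if, for some $K\ge1$,
\begin{equation}\label{mono}
0<C_{l'}\le K\,C_l\qquad\text{for all }l'\ge l\ge0 .
\end{equation}
This includes $C_l\asymp(l+1)^{-\alpha}$ for every $\alpha>2$, and $C_l\asymp(l+1)^\alpha e^{-l}$. Our results are as follows.

\smallskip
(\textbf{I}) Under (\ref{mono}), and for \emph{every} $F$, properties (G) and (LE) are equivalent. They imply joint Gaussian limits for the harmonic coefficients and for the values of $f_l$ at several points. Moreover, they hold as soon as $\E f_l(x)^4\to3$ (Theorem \ref{T:main}).

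(\textbf{II}) The implications (G) $\Rightarrow$ (LE) $\Rightarrow$ (E) hold for \emph{every} isotropic field, subordinated or not (Corollary \ref{C:nec}).

(\textbf{III}) The implication (E) $\Rightarrow$ (G) is false for subordinated fields. It fails for $F(t)=\sum_{n\ge1}n^{-2}\sin(e^{\sqrt n}t)$ and every smooth $T$ with positive spectrum, although (E) then holds even in mean square (Theorem \ref{T:counter}).

\subsection{Cosmological background and earlier work}\label{ss:back}

Only one realization of the Cosmic Microwave Background is available, so asymptotic inference must rely on increasing resolution. Gaussian likelihoods are motivated by (G), and estimation of the spectrum requires (E). By (\textbf{II}), the first property can never hold without the second. By (\textbf{I}), for subordinated models, the first amounts to the consistency of spectral estimates from small patches of sky.

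Marinucci and Peccati \cite{MP1} initiated the study of (G). When $F$ is a Hermite polynomial, they characterized it through Gaunt integrals, using the fourth moment theorem of Nualart and Peccati \cite{NP}. For general $F$, which is their Problem (P-III), they gave sufficient conditions. These require each chaotic projection to be asymptotically Gaussian and the chaoses of high order to be negligible. Result (\textbf{I}) gives a necessary and sufficient condition, and it allows the dominant chaos order to diverge with $l$. Fourth moment theorems are false for general chaos expansions; see \cite{BKS} for positive results on two chaoses of opposite parity and on expansions with independent terms.

In \cite{MP2}, the same authors compared (G) with the mean-square version of (E). They analyzed quadratic subordination, and conjectured that the two properties are equivalent for Hermite subordination and probably more generally; see also \cite{CMR}. Result (\textbf{II}) proves one implication, with convergence in probability, for all isotropic fields. Result (\textbf{III}) disproves the other for general subordination. We do not treat here the implication (E) $\Rightarrow$ (G) for Hermite polynomials, and our proof of (LE) $\Rightarrow$ (G) does use (\ref{mono}).

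Several of our tools come from elsewhere. Local limits of eigenfunctions appear in \cite{ABL,In}. The rigidity of fourth moments in Section \ref{S:nec} is akin to Zygmund's $L^4$ theorem \cite{Zy} and to Davidson's second-order identities for line processes \cite{Da}. Truncation combined with a weak-type inequality is a device from compensated compactness \cite{FM}. Proposition \ref{P:white} contains a version of the uniform Wiener-Wintner theorem \cite{Bo}, and the use of a martingale time change follows \cite{NP}.

\subsection{Plan}

Section \ref{S:pre} introduces local limits, and Section \ref{S:CG} contains two lemmas on the coupling of angular momenta. Results (\textbf{II}), (\textbf{I}) and (\textbf{III}) are proved in Sections \ref{S:nec}, \ref{S:CLT} and \ref{S:ex}, respectively. The notation $a\lesssim b$ means that $a$ is at most a constant times $b$.

\section{Preliminaries on isotropic fields and their local limits}\label{S:pre}

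Let $o$ be the north pole and $\Pi_l$ the projection onto harmonics of degree $l$. Let $L=-i\,x\times\nabla$, so that $L_3Y_{lm}=mY_{lm}$ and $(L_1+iL_2)Y_{lm}=c_{lm}Y_{l,m+1}$, where $c_{lm}=\sqrt{(l-m)(l+m+1)}$. For $g\in SO(3)$, define $\alpha_m(g)$ by
\[
f_l(gx)=(2l+1)^{-1/2}\sum_{|m|\le l}\alpha_m(g)Y_{lm}(x).
\]
The index $l$ is omitted, and so is $g$ when it is the identity. Thus $\alpha_m=a_{lm}/\widetilde C_l^{1/2}$ and $\alpha_0(g)=f_l(go)$. The $\alpha_m$ are orthonormal in $L^2(\mathbb P)$, and $\overline{\alpha_m}=(-1)^m\alpha_{-m}$.

The left-invariant vector field $X_j$ generating rotations about the $j$th axis acts on the vector $(\alpha_m)$ as $iL_j$. Hence the derivations $X_\pm=-i(X_1\mp iX_2)$ satisfy
\begin{equation}\label{ladder}
X_+\alpha_m=c_{lm}\alpha_{m+1},\qquad X_-\alpha_{m+1}=c_{lm}\alpha_m .
\end{equation}

Let $\T$ be the circle with its uniform probability measure, and let $e_m(\theta)=e^{im\theta}$. For $\phi\in L^2(\T)$, put $\alpha(\phi)=\sum_{|m|\le l}\hat\phi(m)\alpha_m$. For $z\in\mathbb R^3$, put
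\[
g_z=\exp\big((z_1X_1-z_2X_2+z_3X_3)/l\big),\qquad \chi_z(\theta)=e^{i(z_1\cos\theta+z_2\sin\theta)} .
\]
Acting on test functions $\phi$, the uniformly bounded matrices $L_1/l$, $-L_2/l$, $L_3/l$ converge strongly to multiplication by $\cos\theta$, $\sin\theta$, $0$. Therefore, locally uniformly in $z$,
\begin{equation}\label{contr}
\E\big|\alpha(\phi)(g_z)-\alpha(\phi\chi_z)\big|^2\to0 .
\end{equation}
Unless otherwise stated we take $z_3=0$. The map $z\mapsto g_zo$ then gives normal coordinates at scale $1/l$. We write $\av_R$ for the average over the disc $|z|\le R$.

\smallskip
\textbf{Definition A} (\textit{Local limits}). A \textsl{local limit} is a limit in law $(A_m)_{m\in\mathbb Z}$ of $(\alpha_m)$, in $\mathbb C^{\mathbb Z}$, along a subsequence of multipoles.
\smallskip

Every subsequence has a local limit, by tightness. By Fatou's lemma, $Z(\phi)=\sum_m\hat\phi(m)A_m$ extends to $L^2(\T)$, with $\E|Z(\phi)|^2\le\|\phi\|^2$. Truncation of Fourier series shows that $z\mapsto\alpha(\phi\chi_z)$ converges in law to $z\mapsto Z(\phi\chi_z)$, in $L^2$ of every disc.

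Isotropy and (\ref{contr}) show that $Z(\chi_z\,\cdot)$ has the same law as $Z$. This defines a measure-preserving action of $\mathbb R^2$ on the canonical space, and we denote by $\I$ its invariant $\sigma$-field. The fields $A_m(z)=Z(e_m\chi_z)$ are smooth and stationary. We set
\[
u=A_0,\qquad \mathcal E=\E[u^2\mid\I]=\lim_{R\to\infty}\av_Ru^2\quad\text{(in $L^1$)} .
\]
With $D_\pm=-i(\partial_1\pm i\partial_2)$, one has $D_\pm A_m=A_{m\pm1}$. Consequently $H_{mn}=A_m\overline{A_n}$ satisfies
\begin{gather}
D_+H_{mn}=H_{m+1,n}-H_{m,n-1},\qquad D_-H_{mn}=H_{m-1,n}-H_{m,n+1},\label{DH}\\
H_{m+1,n+1}+H_{m-1,n-1}=(2+\Delta)H_{mn}.\label{rec}
\end{gather}
On square-integrable stationary fields, $\Delta=-D_-D_+$ is a self-adjoint operator whose kernel consists of the $\I$-measurable variables. Also, $D_+H$ and $D_-H$ always have the same $L^2(\mathbb P)$ norm.

\begin{lemma}\label{L:LE}
Property (LE) holds if and only if $\mathcal E=1$ a.s.\ for every local limit. In that case $\int\psi f_l^2\,dx\to\int\psi\,dx$ in $L^1(\mathbb P)$ for every continuous $\psi$.
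\end{lemma}

\begin{proof}
Fix a subsequence with a local limit, and let $V_{l,R}(x)=\av_{B(x,R/l)}f_l^2$. Then $V_{l,R}(o)\to\av_Ru^2$ in law. If $R_l\to\infty$ slowly enough, $V_{l,R_l}(o)\to\mathcal E$ in law, so (LE) forces $\mathcal E=1$.

Conversely, let $\mathcal E=1$. Since $\E|V_{l,R}-1|=2\E(1-V_{l,R})_+$, we have $\lim_R\lim_l\E|V_{l,R}-1|=0$. The averages of $f_l^2$ and of $V_{l,R}$ over $B(o,r_l)$ differ by $O(R/lr_l)$ in $L^1(\mathbb P)$. Thus (LE) holds along the subsequence, and hence along the whole sequence. For the last claim, integrate $\psi V_{l,\sqrt l}$ over the sphere and use the uniform continuity of $\psi$.
\end{proof}

\section{Two lemmas on the coupling of angular momenta}\label{S:CG}

We refer to \cite{VMK} for the Clebsch-Gordan coefficients $C^{\lambda\mu}_{lmjn}$ and Wigner's functions $d^l_{mn}$. Put $b_n=4^{-n}\binom{2n}{n}\asymp(n+1)^{-1/2}$. Functions on $\Sp$ are identified with functions on $SO(3)$ through $g\mapsto go$.

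The first lemma recovers $\alpha_k^2$ from $f_l^2$ by a singular integral which does not depend on $l$.

\begin{lemma}\label{L:R}
For each $k\ge1$ there is a linear operator $\R_k$, from functions on $\Sp$ to functions on $SO(3)$, with the following properties.
\begin{enumerate}
\item $\R_k1=0$, and $\R_k(f_l^2)=\alpha_k^2$ for every $l\ge k$.
\item $\R_k$ commutes with rotations and with convolution by central measures. It is of weak type $(1,1)$.
\item If $h\in L^2(\Sp)$ is even, then $\|\R_kh\|^2=\sum_{n\ge0} r_{kn}\|\Pi_{2n}h\|^2$, where $r_{kn}=b_{n+k}b_{n-k}/b_n^2$ for $n\ge k$, and $r_{kn}=0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
A function on $SO(3)$ has spin $s$ if it transforms like $\alpha_s$ under right rotations about the third axis. Such functions are the sections of a line bundle on $\Sp$, and they decompose into degrees $\lambda\ge|s|$. By (\ref{ladder}), $X_+$ raises the spin from $s$ to $s+1$ and multiplies norms in degree $\lambda$ by $c_{\lambda s}$. On spin $2j+2$, the operator $X_+X_-$ is elliptic, with eigenvalues $c_{\lambda,2j+1}^2>0$. Define
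\[
\R_0=\mathrm{Id},\qquad \R_{j+1}=(X_+X_-)^{-1}X_+^2\,\R_j .
\]
These are classical pseudodifferential operators of order zero, and so they are of weak type $(1,1)$ \cite[Ch.~VI]{St}. The commutation properties are inherited from $X_\pm$. Point 1 follows by induction from
\[
X_-(\alpha_{j+1}^2)=2c_{lj}\,\alpha_j\alpha_{j+1}=X_+(\alpha_j^2).
\]
In degree $2n$, the step from $j$ to $j+1$ gives zero if $n\le j$. Otherwise it multiplies squared norms by
\[
\frac{c_{2n,2j}^2}{c_{2n,2j+1}^2}=\frac{(2n-2j)(2n+2j+1)}{(2n-2j-1)(2n+2j+2)}=\frac{b_{n+j+1}b_{n-j-1}}{b_{n+j}b_{n-j}} .
\]
This proves Point 3.
\end{proof}

The second lemma expresses that the radiation emitted from a small neighbourhood of $y$ reaches the pole along a single great circle. It is uniform in the emitting field. Write $(\vartheta,\varphi)$ for the polar coordinates of $y$, and set $\omega(y)=ie^{-i\varphi}$.

\begin{lemma}\label{L:key}
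Let $h$ be an isotropic field with finite second moment, not necessarily centered. Let $\psi_m=\sum_{\lambda\le\Lambda}\Pi_\lambda(h\overline{Y_{lm}})$. Then $v=\E\|\psi_m\|^2$ does not depend on $m$, and
\[
\E\|\psi_{m+1}-\omega^2\psi_{m-1}\|^2\le\varepsilon_m(l,\Lambda)\,v ,
\]
where $\varepsilon_m(l,\Lambda)$ does not depend on $h$ and, for fixed $m$, tends to zero as $\min(l,\Lambda)\to\infty$.
\end{lemma}

\begin{proof}
The numbers $\psi_m(y)$ are the coordinates of the harmonic $\psi(y)=\Pi_l(h\,\mathcal K(\cdot,y))$, where $\mathcal K(x,y)=\sum_{\lambda\le\Lambda}(2\lambda+1)P_\lambda(x\cdot y)$. At $y=o$ they are orthogonal in $L^2(\mathbb P)$; let $\pi_m=\E|\psi_m(o)|^2$. We first prove that
\begin{equation}\label{msq}
\sum_mm^2\pi_m\lesssim l^2(\Lambda^{-1}+l^{-1})\sum_m\pi_m .
\end{equation}

Different degrees of $h$ contribute additively to $\pi_m$, so we may assume that $h$ has a single degree $j$. Put $d=|l-j|$, $s=l+j+1$ and $w_\lambda=C^{\lambda0}_{l0j0}$. The coefficient $w_\lambda$ vanishes unless $d\le\lambda<s$ and $\lambda-d$ is even. Gaunt's formula shows that $\pi_m$ is proportional to the square of the coordinate of
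\[
w=\sum_{\lambda\le\Lambda}w_\lambda|\lambda0\rangle
\]
on $|l,-m\rangle\otimes|j,m\rangle$. Let $\mathsf M$ denote multiplication by $m$. In the coupled basis $|\lambda0\rangle$ it is tridiagonal with zero diagonal, and (see \cite[Ch.~III]{CS})
\[
a_\lambda^2:=|\langle\lambda-1,0|\mathsf M|\lambda0\rangle|^2=\frac{(\lambda^2-d^2)(s^2-\lambda^2)}{4(4\lambda^2-1)} .
\]
Moreover, $\mathsf M$ annihilates the full sum $\sum_\lambda w_\lambda|\lambda0\rangle=|l0\rangle\otimes|j0\rangle$.

Hence $\mathsf Mw=0$ unless $d\le\Lambda<l+j$. In that range, let $\Lambda'\in\{\Lambda-1,\Lambda\}$ have the parity of $d$. Only a boundary term survives, so that
\[
\|\mathsf Mw\|^2=a_{\Lambda'+1}^2w_{\Lambda'}^2\lesssim\frac{(\Lambda'+1-d)(s^2-\Lambda'^2)}{\Lambda}\,w_{\Lambda'}^2 .
\]
For admissible $\lambda$, and with $2n=l+j+\lambda$, the explicit formula for $C^{\lambda0}_{l0j0}$ reads
\[
w_\lambda^2=\frac{2\lambda+1}{2n+1}\,\frac{b_{n-l}b_{n-j}b_{n-\lambda}}{b_n}\asymp\frac{\lambda+1}{\sqrt{(\lambda+1)^2-d^2}}\;\frac1{\sqrt{s^2-\lambda^2}} .
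\]
The first factor on the right is nonincreasing in $\lambda$. It follows that
\[
\|w\|^2\gtrsim(\Lambda'+1-d)\,\frac{s^2-\Lambda'^2}{s^2-d^2}\,w_{\Lambda'}^2 .
\]
Thus $\|\mathsf Mw\|^2/\|w\|^2\lesssim(s^2-d^2)/\Lambda=(2l+1)(2j+1)/\Lambda$. Since $j\le l+\Lambda$, this proves (\ref{msq}).

By isotropy, the left side of (\ref{msq}) equals $\E\|(y\cdot L)\psi(y)\|^2$ for every $y$. By Schur's lemma, after integration in $y$, all $2l+1$ coordinates of $(y\cdot L)\psi(y)$ have the same mean square. The same holds for $\psi(y)$, so $v=(2l+1)^{-1}\sum_n\pi_n$. The $m$th coordinate of $(y\cdot L)\psi(y)$ is
\[
m\cos\vartheta\,\psi_m+\tfrac12\sin\vartheta\,e^{i\varphi}\big(c_{lm}\psi_{m+1}-\omega^2c_{l,m-1}\psi_{m-1}\big).
\]
For fixed $m$ we have $c_{lm}=l+O(1)$, and we obtain
\begin{equation}\label{sin}
\E\|\sin\vartheta\,(\psi_{m+1}-\omega^2\psi_{m-1})\|^2\lesssim(\Lambda^{-1}+l^{-1})\,v .
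\end{equation}

It remains to remove the factor $\sin\vartheta$. Isotropy gives $\E|\psi_m(y)|^2=\sum_nd^l_{mn}(\vartheta)^2\pi_n$. In the orthonormal system $\{\sqrt{2j+1}\,d^j_{mn}\}_j$, multiplication by $\cos\vartheta$ is tridiagonal. Its diagonal entries are $mn/(j(j+1))$, and its off-diagonal entries are
\[
\frac{\sqrt{(j^2-m^2)(j^2-n^2)}}{j\sqrt{4j^2-1}}\le\frac j{\sqrt{4j^2-1}} .
\]
Fix $m$ and an integer $p\geq 1$. Counting closed paths of length $2p$, uniformly in $n$, gives
\[
\E\|\cos^p\vartheta\,\psi_m\|^2\le(b_p+o(1))\,v\qquad(l\to\infty).
\]
Since $1\le\cos^{2p}\vartheta+p\sin^2\vartheta$, this and (\ref{sin}) yield $\limsup\varepsilon_m\le4b_p$. Now let $p\to\infty$.
\end{proof}

\section{High-frequency CLTs: necessary conditions for isotropic fields}\label{S:nec}

No subordination is assumed in this section. We show that the fluctuations of the local power are controlled by the excess kurtosis.

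\begin{theorem}\label{T:kurt}
Every local limit with $\E u^2=1$ and $\E u^4<\infty$ satisfies
\[
\E u^4\ \ge\ 3+\operatorname{Var}(\mathcal E).
\]
\end{theorem}

\begin{proof}
We estimate the Ces\`aro means $m_N=N^{-1}\sum_{k=1}^N\E|A_k|^4$ in two ways.

\textit{Lower bound.} The average of $u(z)e^{ik\arg z}$ over $|z|=r$ equals $i^kJ_k(r)A_k(0)$. Hence every $A_k$ is in $L^4(\mathbb P)$. From (\ref{rec}) and $|A_1|=|A_{-1}|$ we get
\[
|A_k|^2=\mathsf T_k(1+\Delta/2)\,u^2,
\]
where $\mathsf T_k$ is the Chebyshev polynomial. Let $\mu$ be the spectral measure of $u^2$ for the operator $1+\Delta/2$. Its total mass is $\E u^4$, and $\mu\{1\}=\E\mathcal E^2$. The Ces\`aro means of $\mathsf T_k(t)^2$ have lower limit at least $1/2$ for every real $t$, and they equal $1$ at $t=1$. Fatou's lemma gives
\begin{equation}\label{low}
\liminf_N m_N\ge\tfrac12(\E u^4+\E\mathcal E^2).
\end{equation}

\textit{Upper bound.} Let $h_l=\min(f_l^2,n_l)-1$, which is an even function on $\Sp$. If $n_l\to\infty$ slowly enough, then
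\[
\E\|h_l\|^2\to\E u^4-1,\qquad \E\|f_l^2-1-h_l\|_{L^1}\to0 .
\]
The second relation uses $\E u^2=1$. By Lemma \ref{L:R}, $\R_kh_l-\alpha_k^2\to0$ in measure on $\Omega\times SO(3)$. Thus $\R_kh_l$, viewed as a random variable on this product space, converges in law to $A_k^2$.

Pass to a subsequence along which $\E\|\Pi_{2n}h_l\|^2\to\mu_n$ for every $n$. Since $r_{kn}\to1$ as $n\to\infty$, Fatou's lemma gives
\[
\E|A_k|^4\le\lim_l\E\|\R_kh_l\|^2=\sum_nr_{kn}\mu_n+\Big(\E u^4-1-\sum_n\mu_n\Big).
\]
For $k\le n$ we have $r_{kn}\le b_{n-k}/b_n\lesssim\sqrt{(n+1)/(n-k+1)}$. The Ces\`aro means of $r_{kn}$ in $k$ are therefore uniformly bounded, and they tend to zero for each fixed $n$. By dominated convergence, $\limsup_Nm_N\le\E u^4-1$. Comparison with (\ref{low}) gives $\E u^4\ge2+\E\mathcal E^2$, and $\E\mathcal E=1$.
\end{proof}

\begin{corollary}\label{C:nec}
For every isotropic field with finite variance, each of the conditions (G) and $\limsup_l\E f_l(x)^4\le3$ implies (LE), and hence (E).
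\end{corollary}

\begin{proof}
In both cases every local limit has $\E u^2=1$ and $\E u^4\le3$. In the second case this follows from uniform integrability of $f_l(x)^2$ and Fatou's lemma. Apply Theorem \ref{T:kurt} and Lemma \ref{L:LE}.
\end{proof}

\textbf{Remark.} If the variables $f_l(x)^4$ are uniformly integrable, Jensen's inequality upgrades (E) to the mean-square convergence used in \cite{MP2}. Some such assumption is needed. Multiply a Gaussian component by an independent factor equal to $l^{1/4}$ with probability $1/l$, and to $1$ otherwise. This preserves (G) and destroys mean-square convergence.

\smallskip
The next result says that a constant local power is necessarily spread evenly over all directions.

\begin{proposition}\label{P:white}
If a local limit has $\mathcal E=1$, then, for $\phi,\phi'\in L^2(\T)$,
\begin{gather}
\E[Z(\phi)\overline{Z(\phi')}\mid\I]=\langle\phi,\phi'\rangle,\label{white}\\
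\lim_{R\to\infty}\E\sup_\theta\big|\av_RZ(\phi\chi_z)\overline{\chi_z(\theta)}\big|=0.\label{WW}
\end{gather}
\end{proposition}

\begin{proof}
Let $\mathcal S$ be right convolution with the law of $g_z$, where $z$ is uniform in the three-dimensional ball of radius $R_l$. This law is central. Suppose that $R_l\to\infty$ slowly enough. By (\ref{contr}) and the mean ergodic theorem, $\mathcal S(f_l^2)\to1$ and $\mathcal S(\alpha_k^2)\to\E[A_k^2\mid\I]$ in law at each point. The first convergence also holds in $L^1(\mathbb P)$, since the mean is $1$. For $k\ge1$ we have $\mathcal S(\alpha_k^2)=\R_k(\mathcal Sf_l^2-1)$, so the weak-type inequality gives $\E[A_k^2\mid\I]=0$.

Let $\Gamma_{mn}=\E[H_{mn}\mid\I]$. Derivatives have zero conditional mean, so (\ref{DH}) shows that $\Gamma_{mn}=\Gamma_{m-n}$ depends only on $m-n$. The relation $\overline{A_m}=(-1)^mA_{-m}$ gives $\Gamma_j=(-1)^j\Gamma_j$ and $\Gamma_{2k}=(-1)^k\E[A_k^2\mid\I]$. Hence $\Gamma_j=0$ for $j\neq0$, which proves (\ref{white}).

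Put $Y(z)=Z(\phi\chi_z)$ and fix $H>0$. Up to an error whose supremum in $\theta$ has mean $O(H/R)$, the average in (\ref{WW}) equals
\[
\av_{|z|\le R}\Big(\overline{\chi_z(\theta)}\,\av_{|w|\le H}Y(z+w)\overline{\chi_w(\theta)}\Big).
\]
By the Cauchy-Schwarz inequality, its squared modulus is at most
\[
\av_{|w|,|w'|\le H}\big|\av_{|z|\le R}Y(z+w)\overline{Y(z+w')}\big| .
\]
By (\ref{white}), this converges in $L^1$ to $\av_{|w|,|w'|\le H}|\langle\phi\chi_{w-w'},\phi\rangle|$ as $R\to\infty$. Finally, $\phi\chi_w\to0$ weakly as $|w|\to\infty$, by the decay of Bessel functions. So the last average tends to zero as $H\to\infty$.
\end{proof}

\section{High-frequency CLTs: general subordination}\label{S:CLT}

Let $\xi=(\xi_m)$ be the standard Gaussian array: $\xi_0$ is standard real, $\xi_1,\xi_2,\dots$ are standard complex, these variables are independent, and $\xi_{-m}=(-1)^m\overline{\xi_m}$.

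\begin{theorem}\label{T:main}
Let $\widetilde T=F(T)$ be subordinated, with $F$ arbitrary and $\{C_l\}$ satisfying (\ref{mono}). The following conditions are equivalent.
\begin{enumerate}
\item The central limit theorem (G) holds.
\item The local ergodicity property (LE) holds.
\item For all rotations $g_1,\dots,g_k$ with $g_io\ne\pm g_jo$ for $i\neq j$, the arrays $(\alpha_m(g_i))_m$ converge jointly, in finite-dimensional distributions, to independent copies of $\xi$.
\end{enumerate}
All three conditions hold if $\E f_l(x)^4\to3$.
\end{theorem}

\textbf{Remark.} Condition 3 gives the CLT for each coefficient $a_{lm}$. Together with $f_l(-x)=(-1)^lf_l(x)$, it gives the Gaussian approximation of all finite-dimensional distributions of $f_l$. These are the two conclusions sought in \cite{MP1}. By (\ref{contr}), it also shows that $f_l$ converges at scale $1/l$ to Berry's random wave.

\smallskip
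Condition 3 implies Condition 1. By Corollary \ref{C:nec}, it remains to prove that 2 implies 3. We represent $f_l$ as the terminal value of a martingale, and we show that its bracket is asymptotically deterministic.

\subsection{A martingale representation}

For $\eta>0$, let $C'_\lambda=\min(C_\lambda,\eta)$. Write $T=T^0+T'$, where $T^0$ and $T'$ are independent isotropic Gaussian fields with spectra $C-C'$ and $C'$. The first spectrum has finite support.

\begin{lemma}\label{L:low}
For fixed $\eta$, one has $\E\big|\E[f_l(o)\mid T^0]\big|^2\to0$.
\end{lemma}

\begin{proof}
Let $\rho=\rho_0+\rho'$ be the corresponding covariance functions, and write $F=\sum_q c_qH_q/\sqrt{q!}$ in Hermite polynomials. The fields $F(T)$ and $\E[F(T)\mid T^0]$ have covariances $\sum_q c_q^2\rho^q$ and $\sum_q c_q^2\rho_0^q$.

Write $\succeq$ for the termwise comparison of Legendre coefficients. This order is preserved under multiplication by a covariance. All coefficients of $\rho'^2$ are positive, and $\rho_0$ is a polynomial. Hence $\rho^2\succeq\rho_0^2+\rho'^2\succeq(1+\delta)\rho_0^2$ for some $\delta>0$, and so
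\[
\rho^q\succeq(1+\delta)^{\lfloor q/2\rfloor}\rho_0^q .
\]
The $l$th coefficient of $\rho_0^q$ vanishes unless $q\deg\rho_0\ge l$. The claim follows.
\end{proof}

From now on $\eta=\eta_l\to0$ so slowly that the conclusion of Lemma \ref{L:low} still holds. Realize $T$ as the value at time $1$ of
\[
T(t,\cdot)=T^0+\sum_{\lambda,\mu}\sqrt{C'_\lambda}\,W_{\lambda\mu}(t)\,Y^{\mathbb R}_{\lambda\mu},
\]
where the $Y^{\mathbb R}_{\lambda\mu}$ are real orthonormal harmonics and the $W_{\lambda\mu}$ are Brownian motions, independent of each other and of $T^0$. Let $\mathcal F_t$ be the natural filtration, and set
\[
M_t(\phi)=\E[\alpha(\phi)\mid\mathcal F_t],\qquad Q_l(\phi,\phi')=[M(\phi),\overline{M(\phi')}]_1 .
\]
Then $\E|M_0(\phi)|^2=o(1)\|\phi\|^2$ and $\E Q_l(\phi,\phi)\le\|\phi\|^2$.

For fixed $x$, the process $T(t,x)$ is a multiple of a Brownian motion, started at $T^0(x)$. It\^o's formula for the heat extension of $F$ gives
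\[
F(T(x))=\E[F(T(x))\mid T^0]+\int_0^1h_t(x)\,dT(t,x),
\]
where $h_t(x)$ is a function of $t$ and $T(t,x)$, and $\E\int_0^1h_t(x)^2dt<\infty$. In particular, each $h_t$ is isotropic. By the stochastic Fubini theorem,
\[
\frac d{dt}[M(\phi),\overline{M(\phi)}]_t=\widetilde C_l^{-1}\sum_\lambda C'_\lambda\,\Big\|\Pi_\lambda\Big(h_t\sum_m\hat\phi(m)\overline{Y_{lm}}\Big)\Big\|^2 .
\]

Let $C^*_\lambda=\sup_{\mu\ge\lambda}C'_\mu$. This sequence decreases to zero, and $C'\le C^*\le KC'$ by (\ref{mono}). Define elements of $L^2(\mathbb N\times\Sp)$ by
\[
\Psi_m(t)=\Big(\widetilde C_l^{-1/2}\,(C^*_\Lambda-C^*_{\Lambda+1})^{1/2}\sum_{\lambda\le\Lambda}\Pi_\lambda(h_t\overline{Y_{lm}})\Big)_{\Lambda\ge0},
\]
and put $\Psi(\phi)=\sum_m\hat\phi(m)\Psi_m$. Summation by parts gives
\begin{equation}\label{brk}
K^{-1}\|\Psi(\phi)(t)\|^2\le\frac d{dt}[M(\phi),\overline{M(\phi)}]_t\le\|\Psi(\phi)(t)\|^2 .
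\end{equation}
With the notation $\tn\Psi^2=\int_0^1\|\Psi(t)\|^2dt$, it follows that $\E\tn{\Psi(\phi)}^2\le K\|\phi\|^2$.

We have $C^*_\Lambda=\eta$ for all $\Lambda\le\max\{\lambda:C_\lambda\ge\eta\}$, and this threshold tends to infinity with $l$. Only large $\Lambda$ therefore contribute to $\Psi_m$, and Lemma \ref{L:key} yields $\E\tn{\Psi_{m+1}-\omega^2\Psi_{m-1}}^2\to0$ for each $m$. Regard $\T$ as the unit circle, and set $\zeta_\pm=\frac12(\Psi_0\pm\overline\omega\Psi_1)$. Then
\begin{equation}\label{plane}
\Psi(\phi)=\phi(\omega)\zeta_++\phi(-\omega)\zeta_-+\mathrm{Err}(\phi),\qquad \E\tn{\mathrm{Err}(\phi)}^2\to0 .
\end{equation}
This holds at first for trigonometric polynomials. Since $\mathrm{Err}$ is linear and $\E\tn{\mathrm{Err}(\phi)}^2\lesssim\|\phi\|_\infty^2$, it holds uniformly on compact subsets of $C(\T)$.

\subsection{Proof of Theorem \ref{T:main}}

Assume (LE). Let $\beta_l$ be the random measure on $\T$ defined by
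\[
\int|\phi|^2d\beta_l=\tn{\phi(\omega)\zeta_+}^2+\tn{\phi(-\omega)\zeta_-}^2 .
\]
Its mean total mass is bounded. Take any subsequence along which the coefficients $\alpha_m$, the entries $Q_l(e_m,e_n)$ and the measures $\beta_l$ converge jointly in law. Denote the limit by $(Z,Q,\beta)$. As in Section \ref{S:pre}, $Q$ extends to $L^2(\T)$ by continuity in $L^1(\mathbb P)$, and its law is invariant when both arguments are multiplied by $\chi_z$. We shall prove that $Q(\phi,\phi)=\|\phi\|^2$ a.s.

\smallskip
\textit{Step 1: spatial averages of $Q$.} Fix $\phi\in C(\T)$ and write $\phi_z=\phi\chi_z$. It\^o's formula gives
\[
\av_R\big(|\alpha(\phi_z)|^2-Q_l(\phi_z,\phi_z)\big)=\av_R|M_0(\phi_z)|^2+2\,\Re N_1,
\]
where $N_t=\av_R\int_0^t\overline{M_s(\phi_z)}\,dM_s(\phi_z)$. The first term on the right tends to zero in $L^1$. Put
\[
S_t=\sup_\theta\big|\av_RM_t(\phi_z)\overline{\chi_z(\theta)}\big| .
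\]
By (\ref{brk}) and (\ref{plane}),
\[
[N,\overline N]_1^{1/2}\le\|\phi\|_\infty\big(\tn{\zeta_+}+\tn{\zeta_-}\big)\sup_tS_t+\av_R\Big(\sup_t|M_t(\phi_z)|\,\tn{\mathrm{Err}(\phi_z)}\Big).
\]
For fixed $R$, the last term tends to zero in $L^1$, by Doob's $L^2$ inequality.

The process $S_t$ is a submartingale, so $\mathbb P(\sup_tS_t>\delta)\le\E S_1/\delta$. The variable $S_1$ is bounded in $L^2$ and converges in law to the supremum in (\ref{WW}). Hence $\lim_R\lim_l\E S_1=0$. Since $\tn{\zeta_\pm}$ are tight, $[N,\overline N]_1$ tends to zero in probability as $l\to\infty$ and then $R\to\infty$. The same is therefore true of $N_1$. Using (\ref{white}), we conclude that
\begin{equation}\label{avQ}
\av_RQ(\phi_z,\phi_z)\to\|\phi\|^2\quad\text{in probability, as }R\to\infty .
\end{equation}

\textit{Step 2: $Q$ is bounded.} Relations (\ref{brk}) and (\ref{plane}) give, for continuous $\phi$,
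\[
Q(\phi,\phi)\le2\int|\phi|^2d\beta .
\]
If $\phi$ is supported in an open half-circle, then $\phi(\omega)\phi(-\omega)=0$, and they also give
\[
Q(\phi,\phi)\ge K^{-1}\int|\phi|^2d\beta .
\]
Apply the lower bound to $\phi_z$, average in $z$, and use (\ref{avQ}). This yields $\int|\phi|^2d\beta\le K\|\phi\|^2$. Letting $\phi$ range over a countable dense family, we see that $\beta$ a.s.\ has a density bounded by $K$. By the upper bound, $Q$ is a.s.\ a bounded form on $L^2(\T)$, with norm at most $2K$.

\smallskip
\textit{Step 3: $Q$ is invariant.} The bounded stationary fields $Q_{mn}(z)=Q(e_m\chi_z,e_n\chi_z)$ satisfy the same identities (\ref{DH}) and (\ref{rec}) as $H_{mn}$. With $\delta_{mn}=Q_{m+1,n+1}-Q_{mn}$, the first of these reads
\[
D_+Q_{mn}=\delta_{m,n-1},\qquad D_-Q_{mn}=-\delta_{m-1,n}.
\]
These two fields have equal norms, so $\E|\delta_{mn}|^2$ depends only on $m+n$. By Step 2, $\sum_n\E|\delta_{0n}|^2<\infty$. Hence, for fixed $m,n$, the sequence $x_k=\delta_{m+k,n+k}$ is square-summable in $L^2(\mathbb P)$.

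By (\ref{rec}), $x_{k+1}+x_{k-1}=(2+\Delta)x_k$. The Fourier series $\hat x(t)=\sum_kx_ke^{ikt}$ therefore satisfies $(2+\Delta)\hat x(t)=2\cos t\,\hat x(t)$ for almost every $t$. A self-adjoint operator on a separable Hilbert space has at most countably many eigenvalues. Thus $\hat x=0$ a.e., and all the $\delta_{mn}$ vanish.

It follows that $Q_{mn}(z)$ does not depend on $z$, and (\ref{avQ}) gives $Q(\phi,\phi)=\|\phi\|^2$. Since the subsequence was arbitrary,
\begin{equation}\label{Qlim}
Q_l(\phi,\phi')\to\langle\phi,\phi'\rangle\quad\text{in probability.}
\end{equation}

\textit{Step 4: distinct points.} Let $y=go\ne\pm o$, fix $n$, and let $M'_t=\E[\alpha_n(g)\mid\mathcal F_t]$. Let $v$ be a subsequential limit in law of the linear form $\phi\mapsto[M(\phi),\overline{M'}]_1$. By (\ref{Qlim}), isotropy and the Kunita-Watanabe inequality, $v$ is a.s.\ a linear form of norm at most $1$ on $L^2(\T)$.

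The rotation of angle $t/l$ about $y$ equals $g_{tz}$, with $z=(y_1,-y_2,y_3)$, and here $(z_1,z_2)\ne0$. This rotation multiplies $M'$ by $e^{int/l}$, which tends to $1$. By isotropy and (\ref{contr}), $v(\phi\chi_{tz})$ has the same law as $v(\phi)$. But $\phi\chi_{tz}\to0$ weakly as $t\to\infty$, so $v=0$.

\smallskip
\textit{Conclusion.} Every finite real linear combination of the real and imaginary parts of the $\alpha_m(g_i)$ can be written as $\sum_i\alpha(\phi_i)(g_i)$, with trigonometric polynomials $\phi_i$. It is the terminal value of a real continuous martingale whose initial value tends to zero. By (\ref{Qlim}) and Step 4, its bracket at time $1$ tends in probability to $\sum_i\|\phi_i\|^2$. The Dambis-Dubins-Schwarz theorem \cite[Ch.~V]{RY} shows that it converges in law to $\mathcal N(0,\sum_i\|\phi_i\|^2)$. This is Condition 3. \ \rule{0.5em}{0.5em}

\section{Ergodicity without Gaussianity}\label{S:ex}

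We now show that (LE) cannot be replaced by (E) in Theorem \ref{T:main}. The function below has a nearly scale-invariant Fourier spectrum. As a result, the total power of $F(T)$ at frequency $l$ does not depend on the size of $\nabla T$, while its distribution over directions still depends on the direction of $\nabla T$.

\begin{theorem}\label{T:counter}
Assume that $C_l>0$ for all $l$ and that $C_l=O(l^{-N})$ for every $N$. Let
\[
F(t)=\sum_{n\ge1}n^{-2}\sin(e^{\sqrt n}\,t).
\]
Then the components of $F(T)$ satisfy $\E(\int f_l^2\,dx-1)^2\to0$, whereas (G) fails along every subsequence.
\end{theorem}

For instance, one may take $C_l$ proportional to $e^{-l}$, which also satisfies (\ref{mono}). Under the assumptions of the theorem, both $T$ and its covariance are smooth. In this section, implicit constants may depend on the law of $T$.

\subsection{A variance estimate}

Let $r$ denote the angle between $x$ and $y$, and $r'$ the angle between $x'$ and $y'$. For real $s,s'\ne0$, put
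\[
\mathcal V=\operatorname{Var}\big(sT(x)-s'T(y)-sT(x')+s'T(y')\big),\qquad p=sx-s'y .
\]
Note that $|p|^2=s^2+s'^2-2ss'\cos r$.

\begin{lemma}\label{L:var}
For every bounded function $\kappa\ge0$ on $[0,\pi]$,
\[
l^4\int_{(\Sp)^4}\kappa(r)\kappa(r')\,e^{-l^2\mathcal V/4}\lesssim l\int_0^\pi\kappa(r)^2\min\Big\{\frac{\sin r}{|ss'|\,|p|},\frac1{l(ss')^2r}\Big\}\,dr .
\]
\end{lemma}

\begin{proof}
Let $U=s\,x\otimes x-s'y\otimes y$, and define $p',U'$ from $(x',y')$ in the same way. Since $C_0,C_1,C_2>0$, we have $\mathcal V\ge4c\,(|p-p'|^2+|U-U'|^2)$ for some $c>0$.

Under $dx\,dy$, the vector $p$ has density $n(p)=(8\pi|ss'||p|)^{-1}$ on a spherical shell of $\mathbb R^3$. Given $p$, the angle $r$ is determined, and the pair $(x,y)$ is uniformly distributed under rotations about $p$. Taking the cross product in the first tensor factor, one has
\[
p\times U=ss'\,(x\times y)\otimes(x-y),
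\]
and $x\times y$ is orthogonal to $p$. A rotation of angle $\gamma$ about $p$ therefore moves $U$ by at least $\varrho|\sin\gamma|$, where $\varrho=|ss'|\,|x-y|\sin r/|p|$.

Consequently, for any fixed $U'$, the mean of $e^{-cl^2|U-U'|^2}$ given $p$ is at most a constant times $\epsilon(p)=\min\{1,1/(l\varrho)\}$. By symmetry, its mean given $(p,p')$ is $\lesssim\sqrt{\epsilon(p)\epsilon(p')}$. Young's inequality for the kernel $e^{-cl^2|p-p'|^2}$ now bounds the left side of the lemma by a constant times
\[
l\int\kappa^2\epsilon\,n^2\,dp=\frac l2\int_0^\pi\kappa^2\epsilon\,n\,\sin r\,dr .
\]
Substituting the values of $\epsilon$ and $n$, and using $|x-y|\asymp r$, gives the result.
\end{proof}

For $j\in\{0,1\}$, define
\begin{align*}
\Phi_j(s,s')&=l\,\big\langle(L_3/l)^{2j}\Pi_le^{ilsT},e^{ils'T}\big\rangle\\
&=l(2l+1)\iint e^{il(sT(x)-s'T(y))}k_j(x,y)\,dx\,dy,
\end{align*}
where $k_j(x,y)=(L_3/l)^{2j}P_l(x\cdot y)$. We have $|k_j|\lesssim(1+l\sin r)^{-1/2}$. For $j=0$ this is the classical bound on $P_l$, and for $j=1$ it follows by interior elliptic estimates at scale $1/l$. Lemma \ref{L:var} has three consequences.

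\smallskip
(\textbf{a}) For $1\le R\le l$, any part of the integral supported in $r\ge R/l$ has mean square $\lesssim(ss')^{-2}(R^{-1}+l^{-1}\log l)$.

(\textbf{b}) For $s\ne s'$, the part $r\le l^{-1/2}$ has mean square $\lesssim l^{-1/2}/(|ss'|\,|s-s'|)$, because $|p|\ge|s-s'|/\sqrt2$ there.

(\textbf{c}) For $s\ge1/l$, one has $0\le\Phi_1(s,s)\le\Phi_0(s,s)$ and $\E\Phi_0(s,s)^2\lesssim\min(s^2,s^{-2})$.

\smallskip
To check (\textbf{c}), note that $|p|\ge s\sin r$ when $s=s'$, so the lemma gives the bound $\max(s^{-3},s^{-4})$. This suffices for $s\ge1$. For $s\le1$, start from
\[
\E\Phi_0(s,s)^2=l^2(2l+1)^2\int P_l(x\cdot y)P_l(x'\cdot y')\,e^{-l^2\mathcal V/2},
\]
and integrate by parts three times with the Laplacian in $x$. The function $\mathcal V/s^2$ is smooth, nonnegative and independent of $s$, so its gradient is bounded by a constant times its square root. Since $ls\ge1$, it follows that $|\Delta_x^3e^{-l^2\mathcal V/2}|\lesssim(ls)^6e^{-l^2\mathcal V/4}$. This gains a factor $s^6$, as required.

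\subsection{Proof of Theorem \ref{T:counter}}

Let $V(x)=o\times x$, so that $L_3=-iV\cdot\nabla$. We claim that, for $j=0,1$ and in $L^2(\mathbb P)$,
\begin{equation}\label{claim}
l(\log l)^7\,\big\|(L_3/l)^j\Pi_lF(T)\big\|^2\longrightarrow\Xi_j:=\int\Big(\frac{V\cdot\nabla T}{|\nabla T|}\Big)^{2j}dx .
\end{equation}

Put $s_n=e^{\sqrt n}/l$ and $\mathcal N=\{n:(\log l)^{-8}\le s_n\le(\log l)^8\}$. By (\textbf{c}) and Minkowski's inequality, the terms of $F$ with $n\notin\mathcal N$ contribute $O(l^{-1/2}(\log l)^{-4})$ to the $L^4(\mathbb P)$ norm of $\|\Pi_lF(T)\|$. They can be discarded.

Write the remaining sines in terms of exponentials. Any two of the numbers $\pm s_n$, $n\in\mathcal N$, differ by at least $(\log l)^{-10}$. By (\textbf{a}) with $R=\sqrt l$, and by (\textbf{b}), each cross term $\Phi_j(s,s')$ has $L^2$ norm at most $l^{-1/4}(\log l)^{O(1)}$. The cross terms are thus negligible. Up to $o(1)$ in $L^2$, the left side of (\ref{claim}) equals
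\begin{equation}\label{diag}
\sum_{n\in\mathcal N}w_n\Phi_j(s_n,s_n),\qquad w_n=\tfrac12n^{-4}(\log l)^7=(1+o(1))\log\frac{s_{n+1}}{s_n},
\end{equation}
where the last relation is uniform on $\mathcal N$. This is a Riemann sum for the measure $ds/s$.

We insert two smooth cutoffs with values in $[0,1]$. The first is a factor $\psi(s_n)$, where $\psi$ has compact support in $(0,\infty)$ and equals $1$ on $[\delta,1/\delta]$. By (\textbf{c}), it changes (\ref{diag}) by $O(\delta)$ in $L^2$. The second is a factor $\eta(lr/R)$ in the kernel, where $\eta$ has compact support and equals $1$ on $[0,1]$. By (\textbf{a}), it changes the sum by $O_\psi(R^{-1/2})+o(1)$ in $L^2$.

Now write $y=\exp_x(z/l)$. Locally uniformly in $z$, we have $l(T(y)-T(x))\to z\cdot\nabla T(x)$ and, by the Mehler-Heine asymptotics,
\[
k_j(x,y)\to\int_{|\xi|=1}(V(x)\cdot\xi)^{2j}e^{iz\cdot\xi}\,d\xi,
\]
where $d\xi$ is the uniform probability measure. Also, $l(2l+1)\,dy\to dz/2\pi$. For fixed $\psi$ and $R$, the truncated sum is bounded by a constant. It therefore converges, a.s.\ and in $L^2$, to
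\[
\int dx\;\frac1{2\pi}\int_0^\infty\!\int_{|\xi|=1}(V(x)\cdot\xi)^{2j}\,R^2\hat\eta\big(R(s\nabla T(x)-\xi)\big)\,\psi(s)\,d\xi\,\frac{ds}s .
\]
Here $\hat\eta$ is the planar Fourier transform of $\eta(|z|)$, a Schwartz function with integral $(2\pi)^2$.

For $a=\nabla T(x)\ne0$, the map $(s,\xi)\mapsto sa-\xi$ vanishes only at $s=1/|a|$, $\xi=a/|a|$. Its Jacobian there is $|a|$. So, as $R\to\infty$, the integrand in $x$ tends to $\psi(1/|a|)(V\cdot a/|a|)^{2j}$. This convergence is bounded, because the set $\{|sa-\xi|\le t\}$ has measure $O_\psi(t^2)$ for $\psi(s)\,d\xi\,ds/s$, uniformly in $a$. Since $\nabla T(x)\ne0$ a.s., letting $\delta\to0$ proves (\ref{claim}).

Since $\Xi_0=1$, relation (\ref{claim}) gives $(2l+1)\widetilde C_l\sim l^{-1}(\log l)^{-7}$ and $\int f_l^2\,dx\to1$ in mean square. It also gives $\|L_3f_l\|^2/l^2\to\Xi_1$.

Suppose that (G) holds along a subsequence. By Corollary \ref{C:nec} and Lemma \ref{L:LE}, $\int x_3^2f_l^2\,dx\to1/3$ along it. On the other hand, the formula
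\[
\int x_3^2|Y_{lm}|^2dx=\frac{2l(l+1)-2m^2-1}{(2l-1)(2l+3)}
\]
and orthogonality in $m$ show that $\int x_3^2f_l^2\,dx\to\frac12(1-\Xi_1)$. Hence $\Xi_1=1/3$ a.s.

But $\Xi_1$, as a functional of $T\in C^1(\Sp)$, vanishes at the function $x\mapsto x_3$, and it is continuous there by dominated convergence. That function belongs to the support of the law of $T$, because $C_1>0$. So $\Xi_1<1/3$ with positive probability, which is a contradiction. \ \rule{0.5em}{0.5em}

\end{document}
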